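\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Rc}{R^{\mathrm{cond}}}

\begin{document}

\title{A Short Proof of the Minimax Rate for\\ Heterogeneous Treatment Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gao and Han studied the minimax risk, up to logarithmic factors, of estimating a smooth heterogeneous treatment effect (HTE) on top of a rougher baseline, when the covariate densities are arbitrary apart from a bound on their ratio. We give a short proof of their random design theorem that also removes the logarithmic factors. The upper bound reduces every pair of densities to uniform spacings on a circle, and the lower bound is one application of Assouad's method. The proof shows that the published rate needs one more term when overlap is poor and noise is small. A further argument shows that the rate persists, up to logarithmic factors, when the regression functions must be chosen before the covariates, provided that the ratio bound stays away from one.
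\end{abstract}

\tableofcontents

\section{Introduction and Main Results}
The effect of a treatment is often a more regular function of the covariates than the outcome itself. One can exploit this by comparing treated and control individuals whose covariates nearly coincide, since the rough baseline then almost cancels. The main theorem of Gao and Han \cite[Theorem 2]{GH20} quantifies the gain under a random design. This paper gives a simpler proof of that theorem.

We observe $n$ control and $n$ treated individuals with covariates in $[0,1]^d$ and outcomes
\begin{align}\label{eq:model}
Y_i^0=\mu_0(X_i^0)+\varepsilon_i^0,\qquad Y_i^1=\mu_0(X_i^1)+\tau(X_i^1)+\varepsilon_i^1,\qquad i\in[n].
\end{align}
Here $\mu_0$ is the baseline and $\tau$ is the HTE. Fix $L>0$. For $\beta\in(0,1]$, the H\"older ball $\calH_d(\beta)$ consists of the functions $f:\bR^d\to\bR$ that vanish outside $[0,1]^d$ and satisfy $|f(x)-f(y)|\le L\|x-y\|^\beta$ for all $x,y$. Such functions are bounded by $L$. The assumptions are those of \cite{GH20}.

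\begin{assumption}[Smoothness]\label{as:smooth}
$\mu_0\in\calH_d(\beta_\mu)$ and $\tau\in\calH_d(\beta_\tau)$, where $0<\beta_\mu\le\beta_\tau\le1$.
\end{assumption}

\begin{assumption}[Covariates]\label{as:cov}
The covariates are independent, with $X_i^0\sim g_0$ and $X_i^1\sim g_1$. The densities are unknown and satisfy $\kappa^{-1}g_0\le g_1\le\kappa g_0$. Nothing else is required of them.
\end{assumption}

\begin{assumption}[Noise]\label{as:noise}
The errors are independent of each other and of the covariates, with mean zero and variance $\sigma^2$.
\end{assumption}

As in \cite{GH20}, upper bounds hold for all such errors and lower bounds are proved for Gaussian errors. Writing $\bX$ for the collection of all covariates, we consider two minimax risks:
\begin{align*}
\Rc&\triangleq\inf_{\hat\tau}\sup_{g_0,g_1}\bE\Big[\sup_{\mu_0,\tau}\bE\big[\|\hat\tau-\tau\|_{L_1(g_0)}\,\big|\,\bX\big]\Big],&
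R&\triangleq\inf_{\hat\tau}\sup_{g_0,g_1,\mu_0,\tau}\bE\|\hat\tau-\tau\|_{L_1(g_0)}.
\end{align*}
Clearly $R\le\Rc$. Gao and Han explain in their Section 5 that the worst-case functions may depend on the realized design, and their lower bound uses this freedom. Their theorem therefore concerns $\Rc$. The definition displayed in their introduction reads as $R$, so we treat both.

\begin{theorem}[Random Design]\label{thm:main}
Let $a\triangleq d/\beta_\tau$, $b\triangleq d/\beta_\mu$, and
\begin{align}\label{eq:rho}
\rho\triangleq\max\left\{\Big(\frac{\kappa}{n^2}\Big)^{\frac1{a+b}},\ \Big(\frac{\kappa\sigma^2}{n^2}\Big)^{\frac1{2+a+b}},\ \Big(\frac{\kappa\sigma^2}{n}\Big)^{\frac1{2+a}},\ \Big(\frac\kappa n\Big)^{\frac1a}\right\}.
\end{align}
Under Assumptions \ref{as:smooth}--\ref{as:noise}, for all $n\ge1$, $\kappa\ge1$ and $\sigma\ge0$,
\begin{align*}
\Rc\asymp\rho\wedge1,\qquad\text{and}\qquad \Big(\frac{\log(\kappa\wedge2)}{\log(16n)}\Big)^2(\rho\wedge1)\lesssim R\lesssim\rho\wedge1.
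\end{align*}
\end{theorem}

The rate stated in \cite{GH20}, for $\kappa\le n$ and up to logarithmic factors, is the sum of the first three terms of \eqref{eq:rho}. Theorem \ref{thm:main} departs from it only where that statement needs correcting.
\begin{itemize}
\item The truncation at $1$ is needed because the zero estimator has risk at most $L$. It is inactive when $\kappa\le n$ and $\kappa\sigma^2\le n$.
\item The fourth term cannot be dropped. Let $\kappa=n$ and $\sigma=0$, let $g_0$ be uniform, and let $g_1=1/n$ on half of the cube. With probability at least $1/2$ that half contains no treated individual. Both risks are then of order one, while the first three terms give $n^{-1/(a+b)}$.
\item The fourth term exceeds the first exactly when $\kappa>n^{1-\beta_\mu/\beta_\tau}$, and it exceeds the third exactly when $\sigma<(\kappa/n)^{1/a}$. The second term always lies between the first term and $\sigma$. So unless both inequalities hold, $\rho$ is the three-term rate of \cite{GH20}.
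\end{itemize}
For $R$, the two bounds agree up to logarithmic factors whenever $\kappa\ge1+1/\mathsf{polylog}(n)$. Some such condition is necessary, since at $\kappa=1$ the risk $R$ can be polynomially smaller than $\rho$ (Section \ref{sec:disc}).

\subsection{Related works}
The closest work is \cite{GH20}, which contains the only earlier proof known to us. Its upper bound uses a Hardy--Littlewood-type maximal inequality, Chernoff bounds, and a count of how often a nearest neighbor is reused. Its lower bound treats the three terms separately, with a H\"older extension lemma, the Gilbert--Varshamov bound and Fano's inequality. We need none of these, and we use no result of that paper. We do keep two of its ideas: poorly matched pairs should be discarded, and the baseline can cancel the HTE away from the controls. Its separate theorem on fixed grids is not considered here.

Our estimator is an optimal matching of an optimally chosen subset, in the spirit of Rosenbaum \cite{Ros12}. The connection between matching and worst-case conditional error over Lipschitz classes is developed in \cite{Kal20,AK21}. Ordering points along a space-filling curve is an old device \cite{PB89}, and composing the Hilbert curve with a quantile function is familiar from quasi-Monte Carlo and resampling \cite{GC15,HO16,GCW19}. We add a random rotation, which turns that composition into a distribution-free bound on matching distances.

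Kennedy, Balakrishnan, Robins and Wasserman \cite{KBRW24} study pointwise estimation with a H\"older propensity score. Liu and Neykov \cite{LN26} treat global losses, and Hou and Li \cite{HL26} treat the role of the design density. These papers allow higher smoothness, but they keep overlap and noise fixed and their upper bounds restrict the density, so they do not give Theorem \ref{thm:main}. Our testing lemma is a coupling form of Assouad's lemma \cite{Yu97}. For the bound on $R$ we borrow the use of random nuisance functions from \cite{RTLV09}, and of designs supported on the plateaus of bump functions from \cite{SGWH20,KBRW24}. Such mixtures are combined with Assouad's lemma in \cite{BKK23}. An explicit symmetry replaces the Hellinger computations of those works.

\subsection{Notations}
We write $[n]=\{1,\dots,n\}$, $\|\cdot\|$ for the Euclidean norm, $\wedge$ and $\vee$ for minimum and maximum, and $y_+=y\vee0$. The constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d$ and $L$. Note that $1\le a\le b$. For $\sigma=0$ and $\eta>0$ we read $1\wedge(\eta/\sigma)$ as $1$.

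\subsection{Organization}
Section \ref{sec:random} presents the estimator, the two bounds, and one lemma for each bound. Section \ref{sec:disc} discusses tuning and the case $\kappa=1$. The appendices contain the full proofs.

\section{Random Design}\label{sec:random}
Both bounds are governed by the function
\begin{align}\label{eq:F}
F(\eta)\triangleq\frac{n\eta^a}{\kappa}\,\big(1\wedge n\eta^b\big)\Big(1\wedge\frac{\eta^2}{\sigma^2}\Big),\qquad\eta>0.
\end{align}
When $g_0=1$ and $g_1=1/\kappa$ locally, the first two factors count the treated individuals in a cube of side $\eta^{1/\beta_\tau}$ that have a control within distance $\eta^{1/\beta_\mu}$. The last factor is the information that each of them carries about an effect of size $\eta$.

Expanding the product shows that $F$ is the minimum of four monomials in $\eta$, each of degree at least one (two of them are absent if $\sigma=0$). These monomials equal $1$ at the four terms of \eqref{eq:rho}. Hence
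\begin{align}\label{eq:Frho}
F(\rho)=1,\qquad F(t\rho)\le t\quad\text{for }0<t\le1.
\end{align}
This spares us from treating the regimes of \eqref{eq:rho} one at a time.

\subsection{Estimator Construction}
For a query point $x$, give the pair formed by control $i$ and treated individual $j$ the cost
\begin{align*}
w_x(i,j)\triangleq\|X_j^1-x\|^{\beta_\tau}+\|X_j^1-X_i^0\|^{\beta_\mu}.
\end{align*}
Up to the factor $L$, this bounds the bias of $Y_j^1-Y_i^0$ as an estimate of $\tau(x)$. Algorithm \ref{alg} averages over the cheapest $m$ disjoint pairs, which can be found by a minimum-cost flow computation.

\begin{algorithm}[ht]
\caption{Cheapest Disjoint Pairs}\label{alg}
\begin{algorithmic}
\STATE {\bfseries Input:} the observations \eqref{eq:model}, an integer $m\in[n]$, and a query point $x$.
\STATE Choose $m$ pairs $(i,j)$, using no individual twice, with the least average cost $W_m(x)$.
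\STATE Break ties according to a fixed ordering of the possible sets of pairs.
\STATE {\bfseries Output:} $\hat\tau_m(x)$, the average of $Y_j^1-Y_i^0$ over the chosen pairs.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
For all integers $m\in[n]$ and $k\ge1$, the estimator $\hat\tau_m$ shows that
\begin{align*}
\Rc\lesssim\Big(\frac{\kappa km}{n}\Big)^{\frac1a}+\Big(\frac1{kn}\Big)^{\frac1b}+\frac{\sigma}{\sqrt m}.
\end{align*}
\end{theorem}

Because the pairs are disjoint, the noise term is immediate. Because they are the cheapest, the bias is controlled by exhibiting \emph{any} $m$ cheap disjoint pairs, and in doing so we may use the unknown densities. The following lemma lets us look for these pairs among uniform points on a circle.

\begin{lemma}\label{lem:circle}
Let $g$ be a density on $[0,1]^d$ and let $U$ be uniform on $[0,1)$. There is a $1$-periodic Borel map $T:\bR\to[0,1]^d$ such that $T(U)\sim g$ and
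\begin{align*}
\bE\|T(U+s')-T(U+s)\|^\beta\lesssim(s'-s)^{\beta/d}\qquad\text{for all }0\le s\le s'\le1\text{ and }\beta\in(0,1].
\end{align*}
\end{lemma}

On the circle we start at the query point, collect $km$ adjacent treated--control pairs, and keep the tightest pair out of every $k$. The walk has length about $\kappa km/n$, and the retained gaps are about $1/(kn)$. These are the first two terms of Theorem \ref{thm:upper}.

\subsection{Minimax Lower Bound}\label{sec:lower}
\begin{theorem}\label{thm:lower}
Under Gaussian noise, $\Rc\gtrsim\rho\wedge1$. If $\kappa>1$, then also
\begin{align*}
R\gtrsim\Big(\frac{\log(\kappa\wedge2)}{\log(16n)}\Big)^2(\rho\wedge1).
\end{align*}
\end{theorem}

Both parts use the same family of HTEs. For a box $B$ with shortest side $w$, define the bump $\phi_B(x)\triangleq1\wedge(4\dist(x,B^c)/w)$ and its plateau $B^\circ\triangleq\{\phi_B=1\}$. Put
\begin{align}\label{eq:scales}
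\eta\triangleq\frac{\rho\wedge1}{8},\qquad h\triangleq\frac{1}{2\lceil\eta^{-1/\beta_\tau}\rceil},\qquad M\triangleq(2h)^{-d}.
\end{align}
Then $F(\eta)\le1/8$ by \eqref{eq:Frho}, and also $h\ge\eta^{1/\beta_\tau}/4$ and $M\ge\eta^{-a}$. Partition $[0,1/2]^d$ into $M$ cubes $Q$ of side $h$. For signs $v=(v_Q)$ and a height $\delta>0$, let
\begin{align*}
\tau_v\triangleq\delta\sum_Qv_Q\phi_Q.
\end{align*}
It suffices to show that any one sign can be flipped while changing few of the mean outcomes.

\begin{lemma}\label{lem:flip}
Let $\theta=(v,\mu_0,g_0,g_1)$ be a random parameter, jointly distributed with $\bX$. Given $(\theta,\bX)$, let the outcomes follow \eqref{eq:model} with $\tau=\tau_v$ and Gaussian noise. Suppose that for each $Q$ there is a random parameter $\theta'=(v',\mu_0',g_0',g_1')$ such that:
\begin{itemize}
\item[(i)] $(\theta',\bX)$ has the same law as $(\theta,\bX)$, and $v_Q'=-v_Q$;
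\item[(ii)] $\int_{Q^\circ}g_0\wedge g_0'\ge8^{-d}/M$;
\item[(iii)] the means of the $2n$ outcomes under $\theta$ and $\theta'$ differ in $N_Q$ places, by at most $\eta$ in each, where $(1\wedge\eta^2/\sigma^2)\,\bE N_Q\le1/4$.
\end{itemize}
Then every estimator satisfies $\bE\|\hat\tau-\tau_v\|_{L_1(g_0)}\ge8^{-d}\delta/2$.
\end{lemma}

For $\Rc$ we take a baseline that vanishes at the controls and equals $-\tau_v$ away from them. This one choice gives all four terms of \eqref{eq:rho}, and completes the proof of the theorem in the sense of \cite{GH20}. The bound on $R$ is an addition. There the baseline cannot see the controls, so we randomize it together with the densities.

\section{Further Discussions}\label{sec:disc}
The estimator can be tuned without knowing $\kappa$. At each $x$, choose the $m$ that minimizes the right side of \eqref{eq:pointwise} below, and clip the result to $[-L,L]$. This choice depends on the data only through $\bX$, so the upper bound of Theorem \ref{thm:main} still applies.

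The two risks differ when $\kappa=1$. Take $\sigma=1$, split $[0,1]^d$ into cubes of side $h_1$, and on each cube use the difference of the two group averages, or zero if a group is absent. Consider a cube of mass $p$ with group counts $n_0,n_1$. Since $g_0=g_1$, given positive counts the difference is unbiased for the $g_0$-average of $\tau$ on the cube, with variance $\lesssim1/n_0+1/n_1$. As $\bE(n_t+1)^{-1}\le1/(np)$ for $t=0,1$, the expected error on the cube is $\lesssim h_1^{\beta_\tau}+(np)^{-1/2}$. Summing with weights $p$ and using Cauchy--Schwarz gives $R\lesssim h_1^{\beta_\tau}+(nh_1^d)^{-1/2}$, and hence $R\lesssim n^{-1/(2+a)}$. If $b>a+2$, this is polynomially smaller than the second term $n^{-2/(2+a+b)}$ of \eqref{eq:rho}.

We do not determine the exact logarithmic factor in $R$, nor its behavior as $\kappa$ approaches $1$ rapidly. Like \cite[Theorem 2]{GH20}, our result is limited to $\beta_\tau\le1$.

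\appendix

\section{Auxiliary Lemmas}
The first lemma is the classical property of the Hilbert curve. For $d=1$ take the identity map.

\begin{lemma}[Hilbert curve; see {\cite[Section 2]{HO16}}]\label{lem:hilbert}
There is a surjection $\psi:[0,1]\to[0,1]^d$ with $\|\psi(s)-\psi(t)\|\le2\sqrt{d+3}\,|s-t|^{1/d}$ for all $s,t$.
\end{lemma}

\begin{lemma}\label{lem:spacing}
Let $V_{(1)}<\dots<V_{(n)}$ be the order statistics of $n$ independent uniform points in $[0,1]$. Then $\bE V_{(i)}=i/(n+1)$, and the smallest of any $k$ specified spacings has mean $1/(k(n+1))$.
\end{lemma}
\begin{proof}
The vector of $n+1$ spacings is uniform on the simplex. So each spacing has mean $1/(n+1)$, and $k$ specified spacings all exceed $t$ with probability $(1-kt)_+^n$. Integrate over $t$.
\end{proof}

\begin{lemma}\label{lem:holder}
(a) If boxes $B$ have disjoint interiors and shortest side $w$, and $|c_B|\le A$, then $\sum_Bc_B\phi_B$ is bounded by $A$ and is $(4A/w)$-Lipschitz.

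(b) If $f$ vanishes outside $[0,1]^d$, is bounded by $L\eta/2$, and is $(L\eta/2)\eta^{-1/\beta}$-Lipschitz, then $f\in\calH_d(\beta)$.
\end{lemma}
\begin{proof}
Part (a) holds on each box, and the sum is continuous and vanishes outside the interiors of the boxes. For (b), $|f(x)-f(y)|\le L\eta\,(1\wedge\eta^{-1/\beta}\|x-y\|)\le L\|x-y\|^\beta$, because $1\wedge t\le t^\beta$.
\end{proof}

\section{Proof of Main Theorems}
\subsection{Proof of Theorem \ref{thm:main}}
The lower bounds are Theorem \ref{thm:lower}. Since $R\le\Rc$, it remains to show $\Rc\lesssim\rho\wedge1$. If $\rho>1$, use $\hat\tau=0$. Otherwise take
\begin{align*}
m=\big\lfloor1\vee\sigma^2/\rho^2\big\rfloor,\qquad k=\big\lfloor1\vee1/(n\rho^b)\big\rfloor.
\end{align*}
The identity $F(\rho)=1$ gives $km\le n\rho^a/\kappa$, and in particular $m\le n$. Also $kn\ge\rho^{-b}/2$ and $m\ge\sigma^2/(2\rho^2)$. So each term in Theorem \ref{thm:upper} is at most $2\rho$. \qed

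\subsection{Proof of Theorem \ref{thm:upper}}
For any pair $(i,j)$,
\begin{align*}
Y_j^1-Y_i^0-\tau(x)=\big(\tau(X_j^1)-\tau(x)\big)+\big(\mu_0(X_j^1)-\mu_0(X_i^0)\big)+\big(\varepsilon_j^1-\varepsilon_i^0\big).
\end{align*}
The chosen pairs are disjoint and determined by $\bX$ and $x$. Therefore, for all admissible $\mu_0$ and $\tau$,
\begin{align}\label{eq:pointwise}
\bE\big[|\hat\tau_m(x)-\tau(x)|\,\big|\,\bX\big]\le L\,W_m(x)+\sigma\sqrt{2/m}.
\end{align}
It remains to bound $\bE W_m(Z)$, where $Z\sim g_0$ is independent of $\bX$.

We first place part of the sample on a circle. Let $T$ be the map of Lemma \ref{lem:circle} for $g_0$. Let $U,V_1,\dots,V_n$ be independent and uniform on $[0,1)$. Then $Z\triangleq T(U)$ and $Z_i\triangleq T(U+V_i)$, $i\in[n]$, are i.i.d.\ with density $g_0$. Since $g_1\ge g_0/\kappa$, we can write $g_1=\kappa^{-1}g_0+(1-\kappa^{-1})\tilde g$ for a density $\tilde g$. Independently give each $i$ one of three labels:
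\begin{itemize}
\item \emph{control}, with probability $1/2$: set $X_i^0=Z_i$ and draw $X_i^1\sim g_1$;
\item \emph{treated}, with probability $1/(2\kappa)$: set $X_i^1=Z_i$ and draw $X_i^0\sim g_0$;
\item \emph{unused}, otherwise: draw $X_i^0\sim g_0$ and $X_i^1\sim\tilde g$.
\end{itemize}
All these draws are fresh. The pair $(X_i^0,X_i^1)$ has density $g_0\otimes\big(\frac12g_1+\frac1{2\kappa}g_0+\frac12(1-\kappa^{-1})\tilde g\big)=g_0\otimes g_1$, so $(Z,\bX)$ has the required law.

Now list the labels in increasing order of the $V_i$. They remain i.i.d.\ and are independent of $U$ and of the order statistics $V_{(1)}<\dots<V_{(n)}$. Extend them to an infinite i.i.d.\ sequence. Call $j\ge1$ \emph{good} if label $2j-1$ is treated and label $2j$ is control. These events are independent, each of probability $1/(4\kappa)$. If $N/2$ is the $km$-th good index, then $\bE N=8\kappa km$.

Condition on the listed labels, and suppose that $N\le n$. Split the first $km$ good indices into $m$ consecutive batches of size $k$. From each batch keep the $j$ with the smallest gap $V_{(2j)}-V_{(2j-1)}$. This gives $m$ disjoint treated--control pairs, selected without reference to $U$. Averaging over $U$ alone, Lemma \ref{lem:circle} bounds the cost of a selected pair at the query point $Z$ by a constant times
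\begin{align*}
V_{(N)}^{1/a}+\big(V_{(2j)}-V_{(2j-1)}\big)^{1/b}.
\end{align*}
Averaging next over the order statistics, Lemma \ref{lem:spacing} and Jensen's inequality give
\begin{align*}
\bE[W_m(Z)\mid\text{listed labels}]\lesssim(N/n)^{1/a}+(kn)^{-1/b}.
\end{align*}
This bound also holds when $N>n$, because $W_m\le2\sqrt d$. By Jensen's inequality once more,
\begin{align*}
\bE W_m(Z)\lesssim(\kappa km/n)^{1/a}+(kn)^{-1/b}.
\end{align*}
Together with \eqref{eq:pointwise}, this proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
We use the notation of Section \ref{sec:lower}, with $v$ uniformly distributed. Put $c\triangleq(L\wedge1)/64$. By Lemma \ref{lem:holder}, $\tau_v$ is $16\delta\eta^{-1/\beta_\tau}$-Lipschitz, and it belongs to $\calH_d(\beta_\tau)$ whenever $\delta\le c\eta$.

\subsubsection{The bound on $\Rc$}\label{sec:cond}
Let $g_0=1$ on the cube. Let $g_1=1/\kappa$ on $\{x_1\le1/2\}$ and $g_1=2-1/\kappa\le\kappa$ on the other half. Draw $\bX$ independently of $v$. With $\delta=c\eta$ and $r=\eta^{1/\beta_\mu}\le\eta^{1/\beta_\tau}$, define
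\begin{align*}
\mu_0(x)=-\tau_v(x)\Big(1\wedge\frac{\min_i\|x-X_i^0\|}{r}\Big).
\end{align*}
This function is bounded by $\delta$ and is $(17\delta/r)$-Lipschitz, so $\mu_0\in\calH_d(\beta_\mu)$ by Lemma \ref{lem:holder}.

Obtain $\theta'$ by flipping $v_Q$ and redefining $\mu_0$ by the same formula. Condition (i) of Lemma \ref{lem:flip} is clear, and (ii) holds because $Q^\circ$ has volume $4^{-d}/M$. Every control has mean outcome zero, and so does every treated individual farther than $r$ from all controls. The flip thus affects only the treated individuals in $Q$ within distance $r$ of a control, each by at most $2\delta\le\eta$. By a union bound over the controls,
\begin{align*}
\bE N_Q\le\frac{nh^d}{\kappa}\big(1\wedge n(2r)^d\big)\le\frac{n\eta^a}{\kappa}\big(1\wedge n\eta^b\big).
\end{align*}
Since $F(\eta)\le1/8$, condition (iii) follows. Lemma \ref{lem:flip} gives $\Rc\gtrsim\delta\asymp\rho\wedge1$. \qed

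\subsubsection{The bound on $R$}
If $n\eta^b\ge1$, repeat Section \ref{sec:cond} with $\mu_0\equiv0$. The parameter is then independent of $\bX$, and $\bE N_Q\le n\eta^a/\kappa$ still gives (iii). Hence $R\gtrsim\eta$. From now on assume $n\eta^b<1$, and set
\begin{align*}
\lambda=\kappa\wedge2,\qquad\ell=\Big\lceil\frac{\log(16n)}{\log\lambda}\Big\rceil,\qquad J=2\ell+1,\qquad\delta=\frac{c\eta}{J^2},\qquad u=\big\lceil\eta^{1/\beta_\tau-1/\beta_\mu}\big\rceil.
\end{align*}
Split every $Q^\circ$ into $u^d$ equal cubes, called \emph{cells}. There are $Mu^d\ge\eta^{-b}$ cells in all. Slice each cell into $J$ equal slabs, indexed by $z\in\bZ/J\bZ$. Their width is $h/(2uJ)\ge\eta^{1/\beta_\mu}/(16J)$. Let $\langle z\rangle$ be the representative of $z$ in $\{-\ell,\dots,\ell\}$, and let $\pi$ be the probability vector with $\pi(z)\propto\lambda^{-|\langle z\rangle|}$. Cyclically adjacent values of $\pi$ differ by a factor of at most $\lambda$, and $\pi(\pm\ell)\le1/(16n)$.

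\paragraph{The prior.}
Independently for each cell, draw a uniform center $z_0\in\bZ/J\bZ$ and a uniform sign $s$, and put $z_1=z_0+s$. For $t=0,1$, let $g_t$ spread mass $p_t\,\pi(z-z_t)$ uniformly over the plateau of slab $z$, where
\begin{align*}
p_0=\frac1{2Mu^d},\qquad p_1=\frac{\lambda p_0}{\kappa}.
\end{align*}
Spread the remaining masses, $1/2$ and $1-\lambda/(2\kappa)$, uniformly over $\{x_1>1/2\}$. The ratio $g_1/g_0$ lies in $[1/\kappa,\lambda^2/\kappa]$ on the plateaus and equals $2-\lambda/\kappa\in[1,\kappa]$ on $\{x_1>1/2\}$. Both densities vanish elsewhere, so Assumption \ref{as:cov} holds.\footnote{If strictly positive densities are preferred, mix both with the uniform density and let its weight tend to zero.}

Let $\mu_0$ be the sum of the bumps of all slabs, where slab $z$ of a cell in $Q$ has coefficient $-\delta v_Qs\langle z-z_0\rangle$. By Lemma \ref{lem:holder}, $\mu_0$ is bounded by $\ell\delta$, is $32J^2\delta\eta^{-1/\beta_\mu}$-Lipschitz, and belongs to $\calH_d(\beta_\mu)$. Only now draw $\bX$ from $g_0$ and $g_1$.

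We have $\tau_v=\delta v_Q$ on $Q^\circ$, and $\langle z-z_0\rangle-s=\langle z-z_1\rangle$ whenever $|\langle z-z_1\rangle|<\ell$. So an individual of group $t$ on the plateau of slab $z$ has mean outcome
\begin{align}\label{eq:mean}
-\delta\,(v_Qs)\,\langle z-z_t\rangle,
\end{align}
with the possible exception of treated individuals for whom $|\langle z-z_1\rangle|=\ell$. Thus one group on its own sees $v_Q$ only through the product $v_Qs$.

\paragraph{The flip.}
Given $\bX$, flip $v_Q$ and modify each cell of $Q$ as follows, maintaining $z_1=z_0+s$:
\begin{itemize}
\item if it contains no treated individual, flip $s$ and keep $z_0$;
\item if it contains treated individuals but no control, flip $s$ and keep $z_1$;
\item if it contains both groups, keep $s$, $z_0$ and $z_1$.
\end{itemize}
For fixed $\bX$ this is an involution of a finite set carrying the uniform prior. It also preserves the likelihood of $\bX$, which involves the center $z_t$ of a cell only if that cell contains a member of group $t$. This proves (i). Each $z_0$ moves by at most two steps, so $g_0'\ge g_0/4$. As $g_0$ gives $Q^\circ$ mass $1/(2M)$, (ii) follows.

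Every mean outcome is at most $(\ell+1)\delta\le\eta/2$ in absolute value. By \eqref{eq:mean}, the flip changes a mean only in a cell of $Q$ containing both groups, or at an exceptional treated individual. A cell with $n_0,n_1\ge1$ members of the two groups holds at most $2n_0n_1$ individuals. Hence
\begin{align*}
\bE N_Q\le2u^dn^2p_0p_1+2n\pi(\ell)\le\frac{n^2}{\kappa M^2u^d}+\frac18\le\frac{n^2\eta^{a+b}}{\kappa}+\frac18.
\end{align*}
Since $n\eta^b<1$, we get $(1\wedge\eta^2/\sigma^2)\,\bE N_Q\le F(\eta)+1/8\le1/4$, which is (iii). The parameter was drawn before the covariates, so Lemma \ref{lem:flip} gives $R\gtrsim\delta\asymp(\rho\wedge1)/J^2$. Finally, $J\le5\log(16n)/\log\lambda$. \qed

\section{Proof of Main Lemmas}
\subsection{Proof of Lemma \ref{lem:circle}}
Take $\psi$ from Lemma \ref{lem:hilbert} and put $\iota(x)=\min\{t:\psi(t)=x\}$. The map $\iota$ is Borel, since $\{\iota\le t\}=\psi([0,t])$ is compact. Let $q:[0,1)\to[0,1]$ be the quantile function of $\iota(Z)$ for $Z\sim g$, with $q(0)=0$. Extend $q$ periodically and set $T=\psi\circ q$. Then $T(U)$ has the law of $\psi(\iota(Z))=Z$.

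Since $U+s$ is uniform modulo one, it suffices to compare $T(U)$ with $T(U+t)$ for $t=s'-s$. The variables $q(U)$ and $q(U+t)$ have the same mean. As $q$ is nondecreasing on $[0,1)$, the first can exceed the second only if $U\ge1-t$. Therefore
\begin{align*}
\bE|q(U+t)-q(U)|=2\,\bE\big(q(U)-q(U+t)\big)_+\le2t.
\end{align*}
By Lemma \ref{lem:hilbert} and Jensen's inequality, $\bE\|T(U+t)-T(U)\|^\beta\le2\sqrt{d+3}\,(2t)^{\beta/d}$. \qed

\subsection{Proof of Lemma \ref{lem:flip}}
Fix $Q$ and condition on $(\theta,\theta',\bX)$. Let $P$ and $P'$ be the laws of the outcomes under $\theta$ and $\theta'$, and let $D$ be their total variation distance. They coincide if $N_Q=0$, and Pinsker's inequality gives $D\le\sqrt{N_Q}\,\eta/(2\sigma)$ when $\sigma>0$. Thus $D\le\sqrt{N_Q}\,(1\wedge\eta/\sigma)$, and (iii) gives $\bE D\le1/2$.

For $x\in Q^\circ$ we have $|\tau_v(x)-\tau_{v'}(x)|=2\delta$, so
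\begin{align*}
\bE_P|\hat\tau(x)-\tau_v(x)|+\bE_{P'}|\hat\tau(x)-\tau_{v'}(x)|\ge2\delta\int dP\wedge dP'=2\delta(1-D).
\end{align*}
Integrating against $g_0\wedge g_0'$ over $Q^\circ$ and using (ii) yields
\begin{align*}
\bE_P\int_{Q^\circ}|\hat\tau-\tau_v|\,g_0+\bE_{P'}\int_{Q^\circ}|\hat\tau-\tau_{v'}|\,g_0'\ge\frac{2\delta(1-D)}{8^dM}.
\end{align*}
By (i) the two terms on the left have the same expectation, which is therefore at least $\delta/(2\cdot8^dM)$. Summing over the $M$ cubes completes the proof. \qed

\begin{thebibliography}{KBRW24}

\bibitem[AK21]{AK21}
T.~B. Armstrong and M.~Koles\'ar.
Finite-sample optimal estimation and inference on average treatment effects under unconfoundedness.
\emph{Econometrica}, 89(3):1141--1177, 2021.

\bibitem[BKK23]{BKK23}
M.~Bonvini, E.~H. Kennedy, and L.~J. Keele.
Minimax optimal subgroup identification.
Preprint, 2023.

\bibitem[GC15]{GC15}
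M.~Gerber and N.~Chopin.
Sequential quasi Monte Carlo.
\emph{Journal of the Royal Statistical Society, Series B}, 77(3):509--579, 2015.

\bibitem[GCW19]{GCW19}
M.~Gerber, N.~Chopin, and N.~Whiteley.
Negative association, ordering and convergence of resampling methods.
\emph{The Annals of Statistics}, 47(4):2236--2260, 2019.

\bibitem[GH20]{GH20}
Z.~Gao and Y.~Han.
Minimax optimal nonparametric estimation of heterogeneous treatment effects.
In \emph{Advances in Neural Information Processing Systems}, volume 33, pages 21751--21762, 2020.
Numbering follows arXiv:2002.06471.

\bibitem[HL26]{HL26}
Y.~Hou and Z.~Li.
Minimax rates for pointwise CATE estimation: the role of design smoothness.
arXiv:2610.18623, 2026.

\bibitem[HO16]{HO16}
Z.~He and A.~B. Owen.
Extensible grids: uniform sampling on a space filling curve.
\emph{Journal of the Royal Statistical Society, Series B}, 78(4):917--931, 2016.

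\bibitem[Kal20]{Kal20}
N.~Kallus.
Generalized optimal matching methods for causal inference.
\emph{Journal of Machine Learning Research}, 21(62):1--54, 2020.

\bibitem[KBRW24]{KBRW24}
E.~H. Kennedy, S.~Balakrishnan, J.~M. Robins, and L.~Wasserman.
Minimax rates for heterogeneous causal effect estimation.
\emph{The Annals of Statistics}, 52(2):793--816, 2024.

\bibitem[LN26]{LN26}
S.~Liu and M.~Neykov.
Global minimax rates for heterogeneous treatment effect estimation.
arXiv:2610.37496, 2026.

\bibitem[PB89]{PB89}
L.~K. Platzman and J.~J. Bartholdi III.
Spacefilling curves and the planar travelling salesman problem.
\emph{Journal of the ACM}, 36(4):719--737, 1989.

\bibitem[Ros12]{Ros12}
P.~R. Rosenbaum.
Optimal matching of an optimally chosen subset in observational studies.
\emph{Journal of Computational and Graphical Statistics}, 21(1):57--71, 2012.

\bibitem[RTLV09]{RTLV09}
J.~Robins, E.~Tchetgen Tchetgen, L.~Li, and A.~van der Vaart.
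Semiparametric minimax rates.
\emph{Electronic Journal of Statistics}, 3:1305--1321, 2009.

\bibitem[SGWH20]{SGWH20}
Y.~Shen, C.~Gao, D.~Witten, and F.~Han.
Optimal estimation of variance in nonparametric regression with random design.
\emph{The Annals of Statistics}, 48(6):3589--3618, 2020.

\bibitem[Yu97]{Yu97}
B.~Yu.
Assouad, Fano, and Le Cam.
In \emph{Festschrift for Lucien Le Cam}, pages 423--435. Springer, 1997.

\end{thebibliography}

\end{document}
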